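\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\One}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{An Integral Test for\\ Recurrence and Transience of Stable-like Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the recurrence of a one-dimensional process with generator $-(-\Delta)^{\alpha(x)/2}$. If $\alpha$ has bounded variation, the process is recurrent when
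$$\int_1^\infty \exp\Big(\frac12\int_{1<|y|<x}\frac{\alpha(y)}{|y|}\,dy\Big)\frac{dx}{x^2}=\infty,$$
and it is transient otherwise. A similar test decides which points are hit.

More generally we treat indices with $\int_{|x|>1}|x|\,\alpha'(x)^2dx<\infty$ whose oscillation at infinity is not too large. For these the test contains an additional explicit term, and recurrence is no longer determined by $\alpha(x)+\alpha(-x)$. Examples show that neither the exponent $2$ nor the constant in the bound on the oscillation can be increased. One-sided versions of the tests hold for all measurable indices.
\end{abstract}

\section{Introduction}

A stable-like process is a Markov process with generator $-(-\Delta)^{\alpha(x)/2}$; see Bass \cite{Bass} for its construction. On the real line and for constant $\alpha$ it is recurrent exactly if $\alpha\ge1$. For variable $\alpha$ we know of characterizations in two cases. Franke \cite{Franke} treated periodic indices which attain their minimum on a set of positive measure. B\"ottcher \cite{Boe} treated indices which take constant values $p_\pm$ near $\pm\infty$. Using overshoots, and assuming the existence of an auxiliary process with a discontinuous index, he proved that recurrence is equivalent to $p_++p_-\ge2$. In discrete time the latter problem belongs to the theory of oscillating random walks, see Kemperman \cite{Kem}, Rogozin and Foss \cite{RF}, Sandri\'c \cite{San14} and Menshikov, Petritis and Wade \cite{MPW}.

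For other indices there are sufficient conditions. The process is recurrent if $\liminf_{|x|\to\infty}\alpha(x)>1$ and transient if $\limsup_{|x|\to\infty}\alpha(x)<1$, see Sandri\'c \cite{San13} and Schilling and Wang \cite{SW}. The conditions of Chung--Fuchs type in \cite{San16,SW} involve the supremum or infimum of the symbol over $x$, so they do not register the speed at which $\alpha$ approaches a critical value. A critical regime of a different kind, with a fixed index and a vanishing drift, is analysed in \cite{GMPW}.

Here we locate the boundary between recurrence and transience. Put $a_\pm(t)=\alpha(\pm e^t)$, $r=\frac12(a_++a_-)-1$ and $\delta=\frac12(a_+-a_-)$, and let $\psi=\Gamma'/\Gamma$. Suppose that $a_\pm'\in L^2(0,\infty)$ and $\limsup_{t\to\infty}r<\liminf_{t\to\infty}a_\pm$. The second condition is automatic if $\alpha$ has limits at $\pm\infty$. We show that the process is recurrent if and only if
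\begin{equation}\label{intro-test}
\int_0^\infty\exp\Big(\int_0^t r\,ds+\int_0^t\frac{\psi(1+\delta)+\psi(1-\delta)}2\,dr\Big)dt=\infty .
\end{equation}
This follows from a comparison result, Theorem \ref{main}, in which $\alpha$ is only measurable. That theorem contains the criterion of \cite{Boe}, with no assumption on an auxiliary process, and the two sufficient conditions quoted above. It does not contain the periodic case.

As in \cite{San13,MPW} we use Lyapunov functions, and we start from the weighted powers $c_\pm|x|^r$ which appear in \cite{MPW}. We let their parameters vary with $\log|x|$, in the manner of the Liouville--Green approximation \cite{Olver}. The second term in \eqref{intro-test} then arises in the same way as Berry's geometric phase \cite{Berry}. The main work is to remove all errors which are linear in $a'$.

Section \ref{sec-rec} contains the definitions and the probabilistic arguments. In Section \ref{sec-two} we linearize around an index which is constant on both half-lines, and in Section \ref{sec-lyap} we construct the Lyapunov functions. Section \ref{sec-main} contains the integral tests and the examples.

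\section{Recurrence and Transience}\label{sec-rec}

Let $\alpha:\R\to(0,2)$ be a Borel function with $0<\inf\alpha\le\sup\alpha<2$. For $\beta\in(0,2)$ set
$$\Delta_\beta f(x):=c_\beta\int_0^\infty\frac{f(x+y)+f(x-y)-2f(x)}{y^{1+\beta}}\,dy,\qquad c_\beta:=\frac{\Gamma(1+\beta)\sin(\pi\beta/2)}{\pi},$$
and $Lf(x):=\Delta_{\alpha(x)}f(x)$. Throughout, $(X_t)_{t\ge0}$ is a time homogeneous strong Markov process with c\`adl\`ag paths in $\R$ such that $f(X_t)-\int_0^tLf(X_s)\,ds$ is a $\Prob_x$-martingale for all $x\in\R$ and $f\in C_c^\infty(\R)$. The filtration satisfies the usual conditions.

For Lipschitz continuous $\alpha$ there is exactly one such process \cite{Bass}. For the martingale problem with discontinuous $\alpha$ see \cite{IW}. We do not study existence, and we do not need uniqueness: the results hold for every process with the above properties.

\begin{Def}
The process is called
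\begin{itemize}
\item \textbf{recurrent} if $\{t: X_t\in B\}$ is $\Prob_x$-a.s.\ unbounded for all $x$ and all Borel sets $B$ of positive Lebesgue measure,
\item \textbf{transient} if $\Prob_x(\lim_{t\to\infty}|X_t|=\infty)=1$ for all $x$.
\end{itemize}
With $\tau_b:=\inf\{t\ge0:X_t=b\}$, a point $b$ is called
\begin{itemize}
\item \textbf{polar} if $\Prob_x(\tau_b<\infty)=0$ for all $x\neq b$,
\item \textbf{accessible} if $\Prob_x(\tau_b<\infty)$ is positive for all $x$ and tends to $1$ as $x\to b$,
\item \textbf{recurrent} if $\{t:X_t=b\}$ is $\Prob_b$-a.s.\ unbounded.
\end{itemize}
\end{Def}

For Lebesgue irreducible T-models the first two properties imply, respectively, Harris recurrence and transience as defined in \cite{Boe}; see Theorem 4.3 there.

\begin{Lem}\label{dynkin}
Let $D$ be bounded and open, $x\in D$ and $T_D:=\inf\{t\ge0:X_t\notin D\}$. Then $\E_xT_D<\infty$ and
\begin{equation}\label{exit}
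\Prob_x(X_{T_D}\in dy)=\E_x\Big(\int_0^{T_D}\frac{c_{\alpha(X_s)}}{|y-X_s|^{1+\alpha(X_s)}}\,ds\Big)dy\quad\text{ on }\R\setminus\overline D.
\end{equation}
If a Borel function $f$ is $C^2$ near $\overline D$ and $\int|f(y)|(1+|y|)^{-1-\inf_D\alpha}dy<\infty$, then
\begin{equation}\label{dynkin-formula}
\E_xf(X_{T_D})=f(x)+\E_x\int_0^{T_D}Lf(X_s)\,ds .
\end{equation}
\end{Lem}
\begin{proof}
Optional stopping and approximation give \eqref{dynkin-formula} for $f\in C_c^2$, with $T_D\wedge t$ in place of $T_D$. Taking $f$ supported in $\R\setminus\overline D$ we get \eqref{exit} for $T_D\wedge t$. Its right hand side has mass at least $c\,\E_x(T_D\wedge t)$, where $c>0$ does not depend on $t$. So $\E_xT_D<\infty$, and we may let $t\to\infty$. A general $f$ is the sum of a function in $C_c^2$ and a function which vanishes near $\overline D$. The latter is covered by \eqref{exit}.
\end{proof}

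By a \textit{Lyapunov function} we mean an $f\in C^2(\R\setminus\{0\})$ which is integrable near $0$ and satisfies $xf'(x)>0$ for $x\ne0$. The following criteria are of the usual Foster--Lyapunov type. We prove them because no irreducibility has been assumed.

\begin{Lem}\label{foster}
Let $f$ be a Lyapunov function.
\begin{enumerate}[\upshape i)]
\item If $f(\infty)=f(-\infty)<\infty$ and $Lf(x)\ge0$ for large $|x|$, the process is transient.
\item If $f\ge0$, $f(\pm\infty)=\infty$, $f(x)=O(|x|^\beta)$ at infinity for some $\beta<\liminf_{|x|\to\infty}\alpha(x)$, and $Lf(x)\le0$ for large $|x|$, the process is recurrent.
\item If $f$ is bounded above, $f(0\pm)=-\infty$ and $Lf(x)\ge0$ for small $|x|>0$, then $0$ is polar.
\item If $f(0\pm)=0$, $f(x)=O(|x|^\beta)$ at infinity for some $\beta<\liminf_{x\to0,\,x\neq0}\alpha(x)$, and $Lf(x)\le0$ for small $|x|>0$, then $0$ is accessible.
\end{enumerate}
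\end{Lem}
\begin{proof}
We use \eqref{dynkin-formula} on sets $D=\{R<|y|<N\}$, $R>0$. By \eqref{exit}, $X_{T_D}\ne0$ almost surely.
\begin{enumerate}[i)]
\item Let $g=f(\infty)-f$. Letting $N\to\infty$ we see that, for all large $R$, the probability of reaching $[-R,R]$ from $x$ is at most $g(x)/\min g(\pm R)$. This tends to $0$ as $|x|\to\infty$. The process leaves every bounded set, so by the strong Markov property $\{t:|X_t|\le R\}$ is a.s.\ bounded.

\item For large $R$ we have $\Prob_x(|X_{T_D}|\ge N)\le f(x)/\min f(\pm N)\to0$. Hence $[-R,R]$ is a.s.\ reached from every point, and is therefore visited at arbitrarily large times. Let $B$ be a bounded set of measure $4\rho>0$, and let $T$ be the exit time from $(x-\rho,x+\rho)$. Formula \eqref{dynkin-formula} for a bump function gives $\inf_x\E_xT>0$. Then \eqref{exit} gives $\inf_{|x|\le R}\Prob_x(X_T\in B)>0$, and the conditional Borel--Cantelli lemma completes the proof.

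\item Fix a small $N$ and let $g=\sup f-f$. Then $\Prob_x(|X_{T_D}|\le R)\le g(x)/\min g(\pm R)\to0$ as $R\to0$. So the process a.s.\ does not exit $\{0<|y|<N\}$ at $0$. Nor does it exit any set $\{1/n<|y|<n\}$ at $0$. But if $0<\tau_0<\infty$, then for some rational $q<\tau_0$ the path stays in one of these sets during $[q,\tau_0)$. By the Markov property at $q$ this has probability zero.

\item Fix a small $N$ and let $T_n=T_D$ for $R=1/n$. These times increase to some $T\le T_{(-N,N)}<\infty$. The events $\{|X_{T_n}|\ge N\}$ increase and have probability at most $f(x)/\min f(\pm N)$. Outside their union $X_{T_n}\to0$. C\`adl\`ag solutions of the martingale problem are quasi left continuous \cite[Chapter 4, Thm.~3.12]{EK}, so $X_T=0$ a.s.\ there. Thus $\Prob_x(\tau_0<\infty)\to1$ as $x\to0$. Positivity for all $x$ follows from \eqref{exit}.\qedhere
\end{enumerate}
\end{proof}

\section{Two Indices and their Perturbations}\label{sec-two}

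Vectors are columns indexed by $\sigma\in\{+,-\}$, the unit vectors are $e_\pm$, and $\One=e_++e_-$. We identify a function $f$ on $\R\setminus\{0\}$ with the vector function $F$ given by $F_\sigma(u)=f(\sigma e^u)$. For $p\in(0,2)^2$ let
$$r=r(p):=\frac{p_++p_-}2-1,\qquad \delta=\delta(p):=\frac{p_+-p_-}2,\qquad s_\sigma:=\sin\frac{\pi p_\sigma}2,$$
$$\Psi(\delta):=\frac{\psi(1+\delta)+\psi(1-\delta)}2,\qquad (A_pF)_\pm:=\Delta_{p_\pm}f(\pm1).$$
Fix $\kappa\in(0,\frac14]$ and put $\Pi:=[\kappa,2-\kappa]^2$ and $\eta:=\kappa/16$. In this section and the next, the positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $\kappa$. For $p\in\Pi$ we have
\begin{equation}\label{ranges}
|r|\le1-\kappa,\qquad p_\pm-r=1\pm\delta\ge\kappa .
\end{equation}

Let $\|\cdot\|_\gamma$ be the norm of $C^{0,\gamma}[-1,1]$ if $0<\gamma\le1$, and of $C^{1,\gamma-1}[-1,1]$ if $1<\gamma\le2$. Put $\gamma_\sigma:=\min(p_\sigma+\frac14,2)$ and $\nu_\sigma(u):=\min(e^u,e^{-p_\sigma u})$. Splitting the integral which defines $\Delta_{p_\sigma}$ at $y=\frac12$ gives, for real $F$ and $p\in\Pi$,
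\begin{equation}\label{op-bound}
(A_pF)_\sigma\ge-C\|F_\sigma\|_{\gamma_\sigma}-C\int_\R\max\big(0,-F_+(u),-F_-(u)\big)\,\nu_\sigma(u)\,du .
\end{equation}
The value $+\infty$ is allowed on the left. Applied to $-F$ this is an upper bound.

For $-1<\Re z<\min p_\pm$ and a vector $v$ one has $A_p(e^{zu}v)=M_p(z)v$, where
\begin{equation}\label{mellin}
(M_p(z)v)_\sigma=m(p_\sigma,z)\Big(s_\sigma v_{-\sigma}-\sin\big(\tfrac{\pi p_\sigma}2-\pi z\big)v_\sigma\Big),\qquad m(\beta,z):=\frac{\Gamma(1+z)\Gamma(\beta-z)}\pi .
\end{equation}
This is the matrix exponent of the Lamperti--Kiu representation of a stable process (see \cite{KKPW}), with a different index in each row. Indeed, for $\beta=p_\sigma<1$ the coefficients of $v_{-\sigma}$ and $v_\sigma$ are the beta integrals $c_\beta B(1+z,\beta-z)$ and $c_\beta(B(1+z,-\beta)+B(\beta-z,-\beta))$, and the formula extends analytically in $\beta$. From now on $\zeta:=z-r$. Multiplying out, one finds
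\begin{equation}\label{inverse}
(M_p(z)^{-1})_{\sigma j}=\frac{Q_{\sigma j}(z)}{m(p_j,z)\sin\pi z\,\sin\pi\zeta},\qquad
Q(z):=\begin{pmatrix}\sin(\frac{\pi p_-}2-\pi z)&s_+\\ s_-&\sin(\frac{\pi p_+}2-\pi z)\end{pmatrix}.
\end{equation}
Both columns of $Q(r)$ equal $s=(s_+,s_-)^\top$, and this vector spans the kernel of $M_p(r)$. Both columns of $Q(0)$ are multiples of $\One$.

Define, by continuity where $r=0$,
$$Z_\pm(p):=\mp\frac{\tan(\pi r/2)\tan(\pi\delta/2)}r,\qquad \lambda:=\frac{\pi\sin\pi r}{r(s_++s_-)},\qquad F^p(u):=\int_0^ue^{ry}dy\;\One+e^{ru}Z(p).$$
Since $s_\pm=\cos\frac{\pi(r\pm\delta)}2$, we have
\begin{equation}\label{Z-identity}
\One+rZ(p)=\frac{2s}{s_++s_-}.
\end{equation}
Thus \eqref{mellin} yields $(A_qF^p)_\sigma=-\frac{2\lambda}\pi m(q_\sigma,r)\sin\frac{\pi(q_\sigma-p_\sigma)}2$ for $q$ near $p$. We set $q=p$ and differentiate the resulting identity to get
\begin{equation}\label{harmonic}
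A_pF^p=0,\qquad A_p\,\partial_{p_j}F^p=\Lambda_pe_j,\qquad\text{where }\Lambda_p:=\lambda\operatorname{diag}\big(m(p_+,r),m(p_-,r)\big).
\end{equation}

The next lemma describes the first order change of $F^p$ when $p$ is replaced by a function $p+\eps(u)$. For locally absolutely continuous $\eps$ let
$$\|\eps\|_*^2:=\int_\R(|\eps|^2+|\eps'|^2)e^{-4\eta|u|}du,\qquad\text{so that }\ |\eps(u)|\le C\|\eps\|_*e^{2\eta|u|}.$$

\begin{Lem}\label{kernels}
For $p\in\Pi$ there are a real $1\times2$ kernel $k_p$ and a real $2\times2$ kernel $K_p$ on $\R$ with the following properties. Here $\partial$ is any derivative in $p$ of order $0,1,2$ or $3$, and $\|\eps\|_*<\infty$.
\begin{enumerate}[\upshape i)]
\item $|\partial k_p(u)|+|\partial k_p'(u)|\le Ce^{-\kappa|u|/2}$ and $|\partial K_p(u)|\le C|u|^{\kappa/2-1}e^{-\kappa|u|/2}$.
\item $\|(\partial K_p*\eps)_\sigma\|_\gamma\le C\|\eps\|_*$ for $0<\gamma\le\min(p_\sigma+\frac13,2)$.
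\item Let $W(u):=\int_0^u(k_p*\eps)(y)\,dy$ and
$$R_p\eps(u):=\int_0^ue^{ry}W(y)\,dy\;\One+e^{ru}\big(W(u)Z(p)+K_p*\eps(u)\big).$$
Then $A_pR_p\eps=\Lambda_p\eps(0)$.
\item $\int k_p=(\frac12,\frac12)$ and $\int K_pe_j=\partial_{p_j}Z(p)$.
\item There is a smooth function $\chi$ on $(0,2)^2$ such that $-\big(\int uk_p(u)\,du\big)\,dp=\Psi(\delta)\,dr+d\chi$ as one-forms on $\Pi$.
\end{enumerate}
\end{Lem}
\begin{proof}
We prescribe the transforms $\hat K(\zeta)=\int e^{-\zeta u}K_p(u)\,du$ and $\hat k(\zeta)$ by
$$P(\zeta):=\zeta z\,M_p(z)^{-1}\Lambda_p,\qquad \hat k(\zeta):=\tfrac12e^{-\zeta^2z^2}\,\One^\top P(\zeta),\qquad \hat K(\zeta):=\frac{P(\zeta)-(\One+zZ(p))\hat k(\zeta)}{\zeta z}.$$
By \eqref{inverse} and \eqref{ranges}, $P$ is jointly holomorphic for $p$ in a complex neighbourhood of $\Pi$ and $|\Re\zeta|<\frac34\kappa$. At $\zeta=0$ both columns of $P$ equal $s/(s_++s_-)$. So $\hat k(0)=(\frac12,\frac12)$, and by \eqref{Z-identity} the numerator of $\hat K$ vanishes there. It also vanishes at $z=0$, where the columns of $P$ are multiples of $\One$. As $\zeta$ and $z$ are independent affine functions of $(p,\zeta)$, the function $\hat K$ is jointly holomorphic as well.
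\begin{enumerate}[i)]
\item The reflection formula gives
$$\frac{P_{\sigma j}(\zeta)}{\zeta z}=-\lambda\, m(p_j,r)\,\frac{\Gamma(-z)}{\Gamma(p_j-z)}\,\frac{Q_{\sigma j}(z)}{\sin\pi\zeta}.$$
Let $|\zeta|\to\infty$ in the sectors $|\Re\zeta|\le\frac14|\Im\zeta|$. By Stirling's formula this expression is $O(|\zeta|^{-\Re p_\sigma})$ for $j=\sigma$, and it is exponentially small for $j\neq\sigma$. The factor $e^{-\zeta^2z^2}$ is exponentially small too. Cauchy's estimates in $p$ and $\zeta$ now show that, for $p\in\Pi$ and $|\Re\zeta|\le\kappa/2$, the function $\partial\hat k$ decays exponentially and
\begin{equation}\label{symbol}
|\partial\,\partial_\zeta^l\hat K_{\sigma j}(\zeta)|\le C(1+|\zeta|)^{\eta-p_\sigma-l},\qquad l=0,1 .
\end{equation}
Note that $\eta-p_\sigma\le-\kappa/2$. We invert the transforms along $\Re\zeta=-\frac\kappa2\operatorname{sgn}u$. The bounds for $k_p$ are immediate. For $K_p$ we split the integral at $|\Im\zeta|=1/|u|$ and integrate by parts once in the outer part. The kernels are real because their transforms are real for real $\zeta$.

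\item By a smooth partition of unity and symmetry we may assume that $\eps$ is supported in $[-1,\infty)$. Then $g=e^{-2\eta u}\eps$ has $H^1(\R)$-norm at most $C\|\eps\|_*$. The Fourier transform of $e^{-2\eta u}(\partial K_p*\eps)$ is $\partial\hat K(2\eta+iy)\hat g(iy)$. By \eqref{symbol} the norm in question is at most $C\int(1+|y|)^{\gamma+\eta-p_\sigma}|\hat g(iy)|\,dy$. Since $\gamma+\eta-p_\sigma\le\frac13+\eta<\frac12$, the Cauchy--Schwarz inequality applies.

\item By i) and ii),
\begin{equation}\label{R-growth}
|R_p\eps(u)|\le C\|\eps\|_*e^{2\eta|u|}\max(1,e^{ru}),\qquad \|(R_p\eps)_\sigma\|_{\gamma_\sigma}\le C\|\eps\|_* .
\end{equation}
Hence, by \eqref{ranges} and \eqref{op-bound}, both sides of the claim are continuous for $\|\cdot\|_*$. By the density of $C_c^\infty$ and Fourier inversion it is enough to take $\eps=e^{\zeta u}v$ with $\zeta\in i\R\setminus\{0\}$. Then
$$R_p\eps=\frac{\hat k(\zeta)v}\zeta\Big(\frac{e^{zu}-1}z\One+e^{zu}Z(p)-F^p\Big)+e^{zu}\hat K(\zeta)v .$$
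Since $A_p$ annihilates $\One$ and $F^p$, we get $A_pR_p\eps=M_p(z)P(\zeta)v/(\zeta z)=\Lambda_pv$.

\item We have already computed $\hat k(0)$. For the constant function $\eps=e_j$ it follows that $R_p\eps-\partial_{p_j}F^p=e^{ru}v$, where $v=\hat K(0)e_j-\partial_{p_j}Z(p)$. By iii) and \eqref{harmonic}, $M_p(r)v=0$. So $v$ is a multiple of $s$. On the other hand $\One^\top Z=0$, and $\One^\top\hat K=(1-e^{-\zeta^2z^2})\One^\top P/(\zeta z)$ vanishes at $\zeta=0$. Thus $\One^\top v=0$, and $v=0$.

\item The form is $\sum_j\hat k_j'(0)\,dp_j$. Logarithmic differentiation using \eqref{inverse} gives
$$2\hat k_j'(0)=\frac1r-\pi\cot\pi r+\frac{\pi\cos(\pi p_j/2)}{s_++s_-}-\psi(1+r)+\psi(p_j-r).$$
As $p_\pm=1+r\pm\delta$, the claim holds with
\[\chi=\log\frac{r\,(s_++s_-)\sqrt{\Gamma(1+\delta)\Gamma(1-\delta)}}{\Gamma(1+r)\sin\pi r}.\qedhere\]
\end{enumerate}
\end{proof}

\section{Lyapunov Functions}\label{sec-lyap}

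\begin{Def}
A \textbf{profile} is a locally absolutely continuous function $a$ from $\R$ into a compact subset of $(0,2)^2$ such that $a'\in L^2(\R)$. Its \textbf{potential} is
$$\Theta_a(t):=\int_0^t\Big(r(a(u))+\Psi\big(\delta(a(u))\big)\frac d{du}r(a(u))\Big)du .$$
A Lyapunov function \textbf{follows} $a$ if $e^{-\Theta_a}F_\pm'$ are bounded and bounded away from zero, and $e^{-\Theta_a}(F_+-F_-)$ is bounded.
\end{Def}

We write $\inf a$ for $\inf_{t,\sigma}a_\sigma(t)$.

\begin{Lem}\label{stability}
If $a$ and $a^*$ are profiles with $a-a^*\in L^1$, then $\Theta_a-\Theta_{a^*}$ is bounded.
\end{Lem}
\begin{proof}
Only the second terms need attention. In obvious notation, and up to bounded boundary terms, their difference is
$\int_0^t(\Psi(\delta)-\Psi(\delta^*))\,r'-\int_0^t\Psi(\delta^*)'\,(r-r^*)$.
Both integrands are products of two $L^2$ functions, because $a-a^*\in L^1\cap L^\infty$.
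\end{proof}

For a profile $a$ define $h_a\ge0$ by
$$h_a(t)^2:=\int_\R\frac{|a'(u)|^2}{\cosh(2\eta(t-u))}\,du .$$
Then $h_a\le\|a'\|_{L^2}$, $\int h_a^2\le C\|a'\|_{L^2}^2$, $|(h_a^2)'|\le2\eta h_a^2$ and $|(h_a^2)''|\le h_a^2$.

\begin{Lem}\label{wkb}
There are $\vartheta,C_0>0$, depending only on $\kappa$, with the following property. Let $a:\R\to\Pi$ be a profile with Lipschitz derivative and $\|a'\|_{L^2}+\|a'\|_{L^\infty}+\|a''\|_{L^\infty}\le\vartheta$. Then there is a Lyapunov function $f$ which follows $a$ and satisfies, for all $t$ and $\sigma$:
\begin{enumerate}[\upshape i)]
\item $\Delta_\beta f(\sigma e^t)\in[0,\infty]$ for $0<\beta\le a_\sigma(t)-C_0h_a(t)^2$.
\item If $\sup r(a)+\kappa\le\inf a$, then $f(x)=O(|x|^{\inf a-\kappa/2})$ at infinity, and $\Delta_\beta f(\sigma e^t)\le0$ for $a_\sigma(t)+C_0h_a(t)^2\le\beta<2$.
\end{enumerate}
\end{Lem}
\begin{proof}
Fix a smooth probability density $\varphi$ supported in $[-1,1]$ and let $\tilde a:=\varphi*a$. For $q\in\Pi$ put $\Phi(q,t):=Z(q)+K_q*(a-q)(t)$. Define $V$, $w$, $Y$ and $F$ by $V(0)=0$ and
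$$V'(t):=(k_q*a)(t)\big|_{q=\tilde a(t)}-1,\qquad w:=e^V,\qquad Y(t):=\Phi(\tilde a(t),t),$$
$$F(t):=\int_0^tw(u)\,du\;\One+w(t)Y(t).$$

\textit{Step 1: monotonicity and concavity.} By Lemma \ref{kernels} i) and iv), $V$ and $Y$ are $C^2$, and the functions $V'-r(a)$, $V''$, $Y-Z(a)$, $Y'$, $Y''$ are $O(\vartheta)$. Hence
$$F_\sigma'=w\,\big(1+r(a)Z_\sigma(a)+O(\vartheta)\big),\qquad F_\sigma''=r(a)F_\sigma'+O(\vartheta)\,w .$$
For small $\vartheta$, \eqref{ranges} and \eqref{Z-identity} give
\begin{equation}\label{shape}
|V'-r(a)|\le\kappa/2,\qquad cw\le F_\sigma'\le Cw,\qquad F_\sigma''-F_\sigma'\le-cw,\qquad |F_+-F_-|\le Cw .
\end{equation}
In particular $V'\ge-1+\kappa/2$, so $f$ is integrable near $0$ and is a Lyapunov function. It is concave on each half-line, since $x^2f''(x)=F_\sigma''(t)-F_\sigma'(t)$ at $x=\sigma e^t$. Under the hypothesis of ii) we have $V'\le\inf a-\kappa/2$, which gives the growth bound.

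\textit{Step 2: $f$ follows $a$.} Let $l_q(y):=\int_{-\infty}^yk_q$ for $y\le0$ and $l_q(y):=-\int_y^\infty k_q$ for $y>0$. This kernel and its gradient in $q$ are $O(e^{-\kappa|y|/2})$, and $\int l_q=-\int yk_q(y)\,dy$. Integration by parts gives
$$V'(t)=r(a(t))+\int_\R l_{\tilde a(t)}(y)\,a'(t-y)\,dy .$$
Integrate this in $t$ from $0$ to $T$. Since $\|\tilde a-a(\cdot-y)\|_{L^2}\le(1+|y|)\|a'\|_{L^2}$, replacing $l_{\tilde a(t)}$ by $l_{a(t-y)}$ changes the result by $O(\|a'\|_{L^2}^2)$. Shifting the interval of integration by $y$ then changes it by $O(\|a'\|_{L^\infty})$. By Lemma \ref{kernels} v),
$$V(T)=\Theta_a(T)+\chi(a(T))-\chi(a(0))+O(1)=\Theta_a(T)+O(1).$$
Together with \eqref{shape} this proves the claim.

\textit{Step 3: the error is quadratic.} Translating $a$ translates $F$, up to a positive factor and an added multiple of $\One$. So it suffices to prove the inequalities in i) and ii) for $t=0$. Fix $\sigma$ and let $p=a(0)$, $r=r(p)$, $h=h_a(0)$ and $\eps=a-p$. We claim that
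\begin{equation}\label{quadratic}
(A_pF)_\sigma\ge-Ch^2,\qquad\text{and }\ (A_pF)_\sigma\le Ch^2\ \text{ under the hypothesis of ii)}.
\end{equation}
Since $\eps(0)=0$, \eqref{harmonic} and Lemma \ref{kernels} iii) show that $A_pF=A_pG$ for $G:=F-F^p-R_p\eps$. With $W$ as in that lemma, $g:=w-e^{ru}(1+W)$ and $N:=Y-\Phi(p,\cdot)$, we have
\begin{equation}\label{G-formula}
G(u)=\int_0^ug(y)\,dy\;\One+g(u)Z(p)+(w(u)-e^{ru})(Y(u)-Z(p))+e^{ru}N(u).
\end{equation}

The Cauchy--Schwarz inequality gives $|\eps(u)|\le Che^{\eta|u|}$, hence $\|\eps\|_*\le Ch$. Also $\tilde a-p=\varphi*\eps$ and its first two derivatives are $O(he^{\eta|u|})$. Now $V'(u)-r=(k_q*\eps)(u)$ at $q=\tilde a(u)$, while $W'$ is the same expression at $q=p$. Therefore
\begin{equation}\label{V-est}
|V'(u)-r|\le C_1he^{2\eta|u|},\qquad |V'(u)-r-W'(u)|\le Ch^2e^{4\eta|u|},
\end{equation}
and in $C^2[-1,1]$ we have $V-ru=O(h)$ and $V-ru-W=O(h^2)$.

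To estimate $N$ we note that, by Lemma \ref{kernels} iv),
$$\partial_{q_j}\Phi(q,u)=(\partial_{q_j}K_q)*(\eps+p-q)(u).$$
Integrating along the segment from $p$ to $\tilde a(u)$ gives $|N(u)|\le Ch^2e^{2\eta|u|}$. For $|u|\le1$ the points $q$ of this segment satisfy $|q-p|\le Ch\le\frac1{12}$. So Lemma \ref{kernels} ii) applies at $q$ with $\gamma=\gamma_\sigma$. It shows that $\partial_{q_j}\Phi_\sigma(q,\cdot)$ has $\gamma_\sigma$-norm $O(h)$ and that its first two derivatives in $q$ have $\gamma_\sigma$-norm $O(1)$. Since $\tilde a-p=O(h)$ in $C^2[-1,1]$, the chain and product rules give $\|N_\sigma\|_{\gamma_\sigma}\le Ch^2$. It also follows that $Y-Z(p)=K_p*\eps+N$ is $O(he^{2\eta|u|})$, and that its $\sigma$-component has $\gamma_\sigma$-norm $O(h)$.

We insert these bounds into \eqref{G-formula}, using $|e^x-1|\le|x|\max(1,e^x)$ and $|e^x-1-x|\le x^2\max(1,e^x)$ with $x=V(u)-ru$. The result is
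$$\|G_\sigma\|_{\gamma_\sigma}\le Ch^2,\qquad |G(u)|\le Ch^2e^{4\eta|u|}\mu(u),$$
where $\mu(u)$ is the maximum of $\max(e^{ry},w(y))$ over $y$ between $0$ and $u$. As $4\eta=\kappa/4$, we obtain
\begin{equation}\label{G-tail}
|G(u)|\,\nu_\sigma(u)\le Ch^2e^{-\kappa|u|/4}
\end{equation}
whenever $\mu(u)\nu_\sigma(u)\le e^{-\kappa|u|/2}$. By \eqref{ranges} and \eqref{shape} this is so for all $u\le0$. It is so for $u>0$ provided that $V'\le p_\sigma-\kappa/2$ on $[0,u]$.

Under the hypothesis of ii) the proviso always holds. In general, by \eqref{V-est}, it holds if $C_1he^{2\eta u}\le\kappa/2$. For the remaining $u>0$ we have $1\le Ch^2e^{4\eta u}$. For these we use $F_\pm(u)\ge F_\pm(0)\ge-C$, together with \eqref{ranges} and \eqref{R-growth}, to get
$$G_\pm(u)\ge-C-|F^p(u)|-|R_p\eps(u)|\ge-Ce^{(p_\sigma-\kappa/2)u}\ge-Ch^2e^{(p_\sigma-\kappa/4)u}.$$
Thus the negative parts of $G_\pm$ always satisfy \eqref{G-tail}. Now \eqref{op-bound} proves \eqref{quadratic}.

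\textit{Step 4: changing the index.} Let $x=\pm1$ be the point with sign $\sigma$, and put
$$S(y):=f(x+y)+f(x-y)-2f(x),\qquad H(\beta):=\int_0^\infty S(y)y^{-1-\beta}dy .$$
By \eqref{shape}, $S\le0$ on $(0,1)$ and $S(y)\le-cy^2$ on $(0,\frac12]$. On $(1,\infty)$ the function $S$ increases, because both $|x+y|$ and $|x-y|$ do. For small $\vartheta$ it takes positive values, by \eqref{quadratic}. Hence $S$ changes sign exactly once, at some $y_0\ge1$.

If $H(p_\sigma)=\infty$, which is excluded in ii), then $H(\beta)=\infty$ for $\beta\le p_\sigma$. Otherwise
$$y_0^{\beta-p_\sigma}H(\beta)-H(p_\sigma)=\int_0^\infty S(y)\Big(\big(\tfrac{y_0}y\big)^{\beta-p_\sigma}-1\Big)\frac{dy}{y^{1+p_\sigma}} .$$
The integrand has everywhere the sign of $p_\sigma-\beta$, and $(0,\frac12]$ contributes at least $c|p_\sigma-\beta|$ in absolute value. With \eqref{quadratic} this gives i) and ii) for a sufficiently large $C_0$.
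\end{proof}

Next we remove the error term and the assumption on $a''$.

\begin{Pro}\label{lyapunov}
There is $\vartheta_1>0$, depending only on $\kappa$, such that the following holds for every profile $a:\R\to[2\kappa,2-2\kappa]^2$ with $\|a'\|_{L^2}\le\vartheta_1$.
\begin{enumerate}[\upshape i)]
\item Some Lyapunov function $f$ follows $a$ and satisfies $\Delta_\beta f(\sigma e^t)\ge0$ whenever $0<\beta\le a_\sigma(t)$.
\item If $\sup r(a)+2\kappa\le\inf a$, then some Lyapunov function $f$ follows $a$, is $O(|x|^{\inf a-\kappa/2})$ at infinity, and satisfies $\Delta_\beta f(\sigma e^t)\le0$ whenever $a_\sigma(t)\le\beta<2$.
\end{enumerate}
\end{Pro}
\begin{proof}
We use the regularization of Lasry and Lions \cite{LL}. For a component $g$ of $a$ and $\ell>0$ put
$$g_1(t):=\sup_y\big(g(y)-\ell(t-y)^2\big),\qquad g_2(t):=\inf_y\big(g_1(y)+2\ell(t-y)^2\big).$$
These functions are Lipschitz, $g\le g_2\le g_1$, and $g_2-2\ell t^2$ is concave. Moreover $g_2+2\ell t^2$ is convex, being the infimum over $y$ of the jointly convex function $g_1(y)+\ell y^2+\ell(y-2t)^2$. So $g_2'$ is Lipschitz and $|g_2''|\le4\ell$.

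Let $g^\sharp(t):=\sup_{y\ne t}|g(y)-g(t)|/|y-t|$. The Hardy--Littlewood maximal theorem gives $\|g^\sharp\|_{L^2}\le C\|g'\|_{L^2}$. We have
$$g_1-g\le\frac{(g^\sharp)^2}{4\ell}\in L^1,\qquad g_1-g\le\sup_{y>0}\big(\vartheta_1\sqrt y-\ell y^2\big).$$
A maximizer $y$ in the definition of $g_1(t)$ satisfies $\ell|y-t|\le g^\sharp(t)$, and $g_1'(t)=2\ell(y-t)$ wherever this derivative exists. Thus $|g_1'|\le2g^\sharp$, and likewise $|g_2'|\le2g_1^\sharp$. Hence $\|g_2'\|_{L^2}\le C\vartheta_1$ and $\|g_2'\|_{L^\infty}^3\le C\|g_2'\|_{L^2}^2\|g_2''\|_{L^\infty}\le C\ell\vartheta_1^2$.

Let $\bar a$ have the components $g_2$, and put $h=h_{\bar a}$ and $a^*:=\bar a+4C_0h^2\One$. Then $a^*-a\in L^1$. If first $\ell$ and then $\vartheta_1$ are chosen small, we have $|a^*-a|\le\kappa$, and $a^*$ satisfies the assumptions of Lemma \ref{wkb}. Since $h(u)^2\le2h(t)^2\cosh(2\eta(t-u))$, we also have, for small $\vartheta_1$,
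$$h_{a^*}(t)^2\le2h(t)^2+C\int_\R\frac{h(u)^4\,du}{\cosh(2\eta(t-u))}\le(2+C\vartheta_1^2)\,h(t)^2\le4h(t)^2 .$$
Therefore $a^*_\sigma-C_0h_{a^*}^2\ge a_\sigma$. The function given by Lemma \ref{wkb} for $a^*$ satisfies the inequality in i), and it follows $a$ by Lemma \ref{stability}.

For ii) we apply the regularization to $-a$ and subtract $4C_0h^2\One$ instead of adding it. This gives $a^*$ with $a^*_\sigma+C_0h_{a^*}^2\le a_\sigma$ and $\sup r(a^*)+\kappa\le\inf a^*$, so Lemma \ref{wkb} ii) applies.
\end{proof}

\section{Stable-like Processes}\label{sec-main}

We can now prove the main theorem. The index $\alpha$ is still only assumed to be measurable.

\begin{Thm}\label{main}
Let $a$ be a profile.
\begin{enumerate}[\upshape i)]
\item If $\alpha(\pm e^t)\le a_\pm(t)$ for all large $t$ and $\int_0^\infty e^{\Theta_a(t)}dt<\infty$, the process is transient.
\item If $\alpha(\pm e^t)\ge a_\pm(t)$ for all large $t$, $\int_0^\infty e^{\Theta_a(t)}dt=\infty$ and
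\begin{equation}\label{gap}
\limsup_{t\to\infty}\frac{a_+(t)+a_-(t)}2<1+\liminf_{t\to\infty}\min\big(a_+(t),a_-(t)\big),
\end{equation}
the process is recurrent.
\end{enumerate}
Condition \eqref{gap} holds whenever $a_++a_-$ has a limit at $\infty$.
\end{Thm}
\begin{proof}
The last statement follows from \eqref{ranges}. Choose $\kappa$ so small that $a$ takes values in $[3\kappa,2-3\kappa]^2$ and, in case ii), $\sup_{t\ge T}r(a(t))+2\kappa\le\inf_{t\ge T}\min a_\pm(t)$ for large $T$. Take such a $T$ with $\|a'\|_{L^2(T,\infty)}\le\vartheta_1/2$.

Redefine $a$ on $(-\infty,T]$ so that it equals $(1+\kappa)\One$ near $-\infty$ and is affine on an interval ending at $T$. If this interval is long enough, Proposition \ref{lyapunov} applies. On $[T,\infty)$ the potential changes only by a constant.
\begin{enumerate}[i)]
\item Take $f$ from Proposition \ref{lyapunov} i). Then $Lf(x)\ge0$ for large $|x|$. Since $f$ follows $a$, the limits $F_\pm(\infty)$ are finite. They are equal because $\liminf_{t\to\infty}e^{\Theta_a(t)}=0$. Now apply Lemma \ref{foster} i).
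\item Take $f$ from Proposition \ref{lyapunov} ii). Then $Lf(x)\le0$ for large $|x|$, and $F_\pm(\infty)=\infty$. Near $-\infty$ we have $\Theta_a'=\kappa$, so $f$ is bounded below. After adding a constant to $f$ we can apply Lemma \ref{foster} ii).\qedhere
\end{enumerate}
\end{proof}

The same potential, at the other end of the logarithmic scale, decides whether a point is hit.

\begin{Thm}\label{points}
Let $a$ be a profile and $b\in\R$.
\begin{enumerate}[\upshape i)]
\item If $\alpha(b\pm e^t)\le a_\pm(t)$ near $t=-\infty$ and $\int_{-\infty}^0e^{\Theta_a(t)}dt=\infty$, then $b$ is polar.
\item If $\alpha(b\pm e^t)\ge a_\pm(t)$ near $t=-\infty$, $\int_{-\infty}^0e^{\Theta_a(t)}dt<\infty$, and \eqref{gap} holds with $t\to-\infty$ in place of $t\to\infty$, then $b$ is accessible.
\end{enumerate}
\end{Thm}
\begin{proof}
We may assume $b=0$. As in the previous proof we choose $\kappa$ small and then $T$ close to $-\infty$, and this time we redefine $a$ on $[T,\infty)$.

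In case i) we let $a$ move slowly to $\frac12\One$ and stay there. The function from Proposition \ref{lyapunov} i) is then bounded above and has $f(0\pm)=-\infty$. So Lemma \ref{foster} iii) applies.

In case ii) we keep $a$ constant on $[T,\infty)$. The function from Proposition \ref{lyapunov} ii) has equal finite limits at $0\pm$. We subtract this limit and apply Lemma \ref{foster} iv).
\end{proof}

\begin{Cor}\label{iff}
Suppose that some profile $a$ satisfies \eqref{gap} and
\begin{equation}\label{close}
\sum_{n=0}^\infty\ \sup_{n\le t\le n+1}\ \max_\sigma|\alpha(\sigma e^t)-a_\sigma(t)|<\infty .
\end{equation}
Then the process is recurrent if $\int_0^\infty e^{\Theta_a(t)}dt=\infty$, and it is transient otherwise.
\end{Cor}
\begin{proof}
Let $d_n$ be the terms of the series, and let $g$ be the piecewise linear function with $g(n)=d_{n-1}+d_n$ for $n\ge n_0$ and $g(n)=0$ for $n<n_0$. Then $g\in L^1$ and $g'\in L^2$. For large $n_0$ the functions $a\pm g\One$ are profiles, and they enclose $\alpha(\sigma e^t)$ for $t\ge n_0$. They satisfy \eqref{gap} because $g\to0$. The result follows from Lemma \ref{stability} and Theorem \ref{main}.
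\end{proof}

If $\alpha$ is locally absolutely continuous with $\int_{|x|>1}|x|\alpha'(x)^2dx<\infty$, we may take $a_\pm(t)=\alpha(\pm e^t)$ for $t\ge0$. This gives the test \eqref{intro-test}. For indices of bounded variation no further hypothesis is needed.

\begin{Cor}\label{bv}
Let $\alpha$ have bounded variation on $\R$, and put
$$I:=\int_1^\infty\exp\Big(\frac12\int_{1<|y|<x}\frac{\alpha(y)}{|y|}\,dy\Big)\frac{dx}{x^2},\qquad
J_b:=\int_0^1\exp\Big(-\frac12\int_{x<|y|<1}\frac{\alpha(b+y)}{|y|}\,dy\Big)\frac{dx}{x^2}.$$
\begin{enumerate}[\upshape i)]
\item The process is recurrent if $I=\infty$ and transient if $I<\infty$.
\item The point $b$ is accessible if $J_b<\infty$ and polar if $J_b=\infty$.
\item The point $b$ is recurrent if and only if $I=\infty$ and $J_b<\infty$.
\end{enumerate}
For {\upshape i)} it is enough that $\alpha$ has bounded variation outside a compact set.
\end{Cor}
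\begin{proof}
Let $a_\pm$ interpolate linearly between the values $\alpha(\pm e^n)$, $n\ge0$, and be constant for $t\le0$. Then \eqref{close} holds and $a'\in L^1\cap L^\infty$. So $a$ is a profile with a limit at $\infty$, and the term involving $\Psi$ in $\Theta_a$ is bounded. Consequently
$$\Theta_a(\log x)-\frac12\int_{1<|y|<x}\frac{\alpha(y)}{|y|}\,dy+\log x$$
is bounded for $x\ge1$, and i) follows from Corollary \ref{iff}. For ii) we interpolate the values $\alpha(b\pm e^n)$, $n\le0$, enclose the index as in the proof of Corollary \ref{iff}, and use Theorem \ref{points}.

A recurrent process enters every neighbourhood of $b$ after any given time. If $b$ is accessible, it therefore hits $b$ after that time with probability one. Conversely, a transient process has no recurrent points. A polar point is not recurrent either, since the process started there leaves it almost surely. This proves iii).
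\end{proof}

If $\alpha=p_\pm$ near $\pm\infty$, then $I=\infty$ means $p_++p_-\ge2$, which is the criterion of \cite{Boe}. Constant profiles in Theorem \ref{main} give more. For any measurable index the process is recurrent if the lower limits of $\alpha$ at $+\infty$ and $-\infty$ add up to more than $2$, and it is transient if the upper limits add up to less than $2$.

\begin{Rem}
The following two examples lie on the critical line $\alpha(\infty)+\alpha(-\infty)=2$.
\begin{enumerate}
\item Let $\alpha(\pm x)=p_\pm-\theta_\pm/\log x$ for large $x$, with $p_++p_-=2$. By Corollary \ref{bv} the process is recurrent if and only if $\theta_++\theta_-\le2$. In particular the index $1-\theta/\log|x|$ gives recurrence exactly for $\theta\le1$.

\item The term involving $\Psi$ cannot be omitted. For large $t$ let $\alpha(\pm e^t)=a_\pm(t)=1+r(t)\pm\delta(t)$, where
$$r(t)=t^{-1/3}\cos(t^{2/3}),\qquad \delta(t)=\tfrac12+\theta\,t^{-1/3}\sin(t^{2/3}),\qquad\theta\in\R .$$
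The derivatives are $O(t^{-2/3})$, so Corollary \ref{iff} applies. The primitive of $r$ is bounded. Since $\Psi'(\frac12)=-2$,
$$\big(\Psi(\delta(t))-\Psi(\tfrac12)\big)r'(t)=\frac{4\theta}{3t}\sin^2(t^{2/3})+O(t^{-4/3}).$$
Hence $\Theta_a(t)=\frac{2\theta}3\log t+O(1)$, and the process is recurrent if and only if $\theta\ge-\frac32$. Yet neither the limits of $\alpha$ nor the function $\alpha(x)+\alpha(-x)$ depend on $\theta$.
\end{enumerate}
\end{Rem}

Finally we show that the exponent in the condition $a'\in L^2$ and the constant $1$ in \eqref{gap} cannot be increased. The first example is modelled on the oscillating potential of von Neumann and Wigner \cite{NW}. Both indices are even, so we regard $a=a_+=a_-$ as a scalar. Then $\Theta_a(t)-\int_0^t(a-1)$ is bounded.

\begin{Pro}
In each of the following cases there is an even Lipschitz index $\alpha$ such that the process is transient, although $\int_0^\infty e^{\Theta_a(t)}dt=\infty$ for $a(t)=\alpha(e^t)$.
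\begin{enumerate}[\upshape i)]
\item $a(t)\to1$ as $t\to\infty$, and $a'\in L^q$ for every $q>2$.
\item $a$ is a profile with $\liminf_{t\to\infty}a=\beta_1$ and $\limsup_{t\to\infty}a=\beta_2$, for any prescribed $\beta_1,\beta_2\in(0,2)$ with $\beta_2>1+\beta_1$.
\end{enumerate}
\end{Pro}
\begin{proof}
\begin{enumerate}[i)]
\item Let $a(t)=1+3t^{-1/2}\cos t$ for large $t$, and let $a$ be smooth and constant near $-\infty$. Then $\Theta_a$ is bounded on $[0,\infty)$.

For an even function $f$ with $\frac d{dt}f(e^t)=w(t)$ put $T_\xi w(t):=e^{(1+\xi)t}\Delta_{1+\xi}f(e^t)/\Gamma(1+\xi)$. By \eqref{mellin}, $T_\xi e^{zt}=\phi(\xi,z)e^{zt}$ with
$$\phi(\xi,z)=\frac{2\,\Gamma(1+z)\Gamma(1+\xi-z)}{\pi\,\Gamma(1+\xi)}\,\frac{\sin(\pi z/2)}z\,\sin\frac{\pi(z-\xi)}2 .$$
Thus $\phi(\xi,0)=-\sin\frac{\pi\xi}2$ and $\partial_z\phi(0,0)=\frac\pi2$. The number $\omega:=\partial_\xi\phi(0,i)/\phi(0,i)$ satisfies
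$$\Re\omega=\Re\psi(1-i)-\psi(1)=\sum_{n\ge1}\frac1{n(n^2+1)}>\frac12 .$$
Choose a smooth $w>0$ which equals $e^t$ near $-\infty$ and which for large $t$ is given by
$$w(t)=t^{-2}+\frac{3\pi}2\,t^{-5/2}\Re\frac{e^{it}}{\phi(0,i)}-\frac{9\pi}4\,t^{-3}\Re\frac{\omega e^{2it}}{\phi(0,2i)} .$$
The weights in \eqref{op-bound} decay exponentially. So Taylor's formula shows that a term $t^{-n}e^{zt}$ of $w$, with $z\in i\R$, contributes
$$\big(t^{-n}\phi(\xi,z)-nt^{-n-1}\partial_z\phi(\xi,z)\big)e^{zt}+O(t^{-n-2})$$
to $T_\xi w(t)$, uniformly for $|\xi|\le\frac12$. Take $\xi=3t^{-1/2}\cos t$. Up to $O(t^{-7/2})$ the three terms of $w$ contribute
$$-\frac{3\pi\cos t}{2t^{5/2}}-\frac\pi{t^3},\qquad \frac{3\pi\cos t}{2t^{5/2}}+\frac{9\pi}{4t^3}\Re(\omega+\omega e^{2it}),\qquad-\frac{9\pi}{4t^3}\Re(\omega e^{2it}).$$
The sum is $\pi t^{-3}(\frac94\Re\omega-1)>0$. Hence $Lf(x)>0$ for large $|x|$. As $w$ is integrable, Lemma \ref{foster} i) applies.

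\item Let $a$ equal $\beta_1$ on $(-\infty,0]$ and then run through cycles numbered $n=n_0,n_0+1,\dots$, with $n_0$ large. In the $n$th cycle $a$ first stays at $\beta_1$. It then rises linearly to $\beta_2$ in time $n^2$, stays there for time $n^3$, and returns linearly to $\beta_1$ in time $n^2$. The length of the first plateau is chosen so that $a-1$ has integral zero over the cycle. It is asymptotic to $n^3(\beta_2-1)/(1-\beta_1)$. Then $a$ is a profile, and $\Theta_a$ is Lipschitz and bounded at the ends of the cycles. So $\int_0^\infty e^{\Theta_a}=\infty$.

Put $\theta=(\beta_2-\beta_1-1)/4$, and let $U_n$ be the final part, of length $\theta n^3$, of the first plateau. Obtain a profile $a^*$ from $a$ by subtracting on each $U_n$ a tent function of height $\beta_1/2$. On the $n$th cycle $\Theta_{a^*}\le C+n^2-cn^4$, so $w:=e^{\Theta_{a^*}}$ is integrable on $[0,\infty)$. Let $f$ be given by Proposition \ref{lyapunov} i) for $a^*$. It has equal finite limits at $\pm\infty$, and $Lf(\pm e^t)\ge0$ for $t\notin\bigcup_nU_n$.

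Now let $t\in U_n$, and let $t_n$ be the end of the following plateau at height $\beta_2$. Since $f$ follows $a^*$, the difference $F_\pm(t+u)-F_\sigma(t)$ is at least
$$-Cw(t)e^{(1-\beta_1/2)|u|}\ \text{ for }u<0,\qquad -Cw(t)\ \text{ for }u\ge0,\qquad cw(t_n)-Cw(t)\ \text{ for }u\ge t_n-t .$$
Since $\beta_1<1$, the small jumps are controlled by the bound $F_\sigma'\le Cw(t)$ on $[t-1,t+1]$. Therefore
$$e^{\beta_1t}Lf(\sigma e^t)\ge c\,w(t_n)e^{-\beta_1(t_n-t)}-Cw(t).$$
Finally
$$\log\frac{w(t_n)}{w(t)}-\beta_1(t_n-t)\ge\int_t^{t_n}(a^*-1-\beta_1)\,du-C\ge4\theta n^3-2(\theta n^3+n^2)-C\to\infty .$$
So $Lf(x)\ge0$ for all large $|x|$, and Lemma \ref{foster} i) applies again.\qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bass} R.~F. Bass, Uniqueness in law for pure jump Markov processes, \textit{Probab. Theory Related Fields} 79 (1988), 271--287.
\bibitem{Berry} M.~V. Berry, Quantal phase factors accompanying adiabatic changes, \textit{Proc. Roy. Soc. London A} 392 (1984), 45--57.
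\bibitem{Boe} B. B\"ottcher, An overshoot approach to recurrence and transience of Markov processes, \textit{Stochastic Process. Appl.} 121 (2011); arXiv:1007.2055.
\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \textit{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{Franke} B. Franke, The scaling limit behaviour of periodic stable-like processes, \textit{Bernoulli} 12 (2006); correction, \textit{Bernoulli} 13 (2007).
\bibitem{GMPW} N. Georgiou, M.~V. Menshikov, D. Petritis and A.~R. Wade, Markov chains with heavy-tailed increments and asymptotically zero drift, \textit{Electron. J. Probab.} 24 (2019); arXiv:1806.07166.
\bibitem{IW} P. Imkeller and N. Willrich, Solutions of martingale problems for L\'evy-type operators and stochastic differential equations driven by L\'evy processes with discontinuous coefficients, arXiv:1208.1665.
\bibitem{Kem} J.~H.~B. Kemperman, The oscillating random walk, \textit{Stochastic Process. Appl.} 2 (1974), 1--29.
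\bibitem{KKPW} A. Kuznetsov, A.~E. Kyprianou, J.~C. Pardo and A.~R. Watson, The hitting time of zero for a stable process, \textit{Electron. J. Probab.} 19 (2014); arXiv:1212.5153.
\bibitem{LL} J.-M. Lasry and P.-L. Lions, A remark on regularization in Hilbert spaces, \textit{Israel J. Math.} 55 (1986), 257--266.
\bibitem{MPW} M.~V. Menshikov, D. Petritis and A.~R. Wade, Heavy-tailed random walks on complexes of half-lines, \textit{J. Theoret. Probab.} 31 (2018), 1819--1859.
\bibitem{NW} J. von Neumann and E. Wigner, \"Uber merkw\"urdige diskrete Eigenwerte, \textit{Phys. Z.} 30 (1929), 465--467.
\bibitem{Olver} F.~W.~J. Olver, \textit{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{RF} B.~A. Rogozin and S.~G. Foss, Recurrency of an oscillating random walk, \textit{Theory Probab. Appl.} 23 (1978), 155--162.
\bibitem{San13} N. Sandri\'c, Long-time behavior of stable-like processes, \textit{Stochastic Process. Appl.} 123 (2013); arXiv:1212.2325.
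\bibitem{San14} N. Sandri\'c, Recurrence and transience criteria for two cases of stable-like Markov chains, \textit{J. Theoret. Probab.} 27 (2014); arXiv:1206.5943.
\bibitem{San16} N. Sandri\'c, Long-time behavior for a class of Feller processes, \textit{Trans. Amer. Math. Soc.} 368 (2016); arXiv:1401.2646.
\bibitem{SW} R.~L. Schilling and J. Wang, Some theorems on Feller processes: transience, local times and ultracontractivity, \textit{Trans. Amer. Math. Soc.} 365 (2013).
\end{thebibliography}

\end{document}
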